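\documentclass[12pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{fullpage}

\title{A Short Proof of the Structure Theorem for Well-tempered Scoring Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\lout}{\operatorname{L}}
\newcommand{\rout}{\operatorname{R}}
\newcommand{\lfout}{\operatorname{Lf}}
\newcommand{\rfout}{\operatorname{Rf}}
\newcommand{\Pg}{\mathbf{Pg}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\half}{\tfrac12}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Johnson's structure theorem for well-tempered scoring games. The theorem identifies these games, modulo equivalence, with the pairs $x \ge y$ in a partially ordered group built from normal-play partizan games. In particular, they form a cancellative monoid which is not a group. We compute both coordinates of a game by one recursion, which is additive by construction. The same recursion gives a proof by hand that there are exactly seventy Boolean-valued games.
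\end{abstract}

\section{Introduction}
Under the normal play rule, partizan games form a partially ordered abelian group, and two games can be compared by playing their difference \cite{WinWays,ONAG}. Games decided by a final score are less convenient. Milnor~\cite{Milnor} and Hanner~\cite{Hanner} obtained a good theory by excluding positions in which it hurts to move. Ettinger~\cite{Ettinger} allowed such positions, at the price of losing inverses. For later developments, see \cite{Guaranteed} and the survey \cite{Survey}.

Johnson~\cite{Thesis,Johnson} studied the \emph{well-tempered} scoring games, in which all lines of play have lengths of the same parity. He proved that their monoid is isomorphic to the monoid of pairs $x \ge y$ of invertible games. He also showed that the invertible games form the product of $\Z/2\Z$ with a direct limit of copies of the group of partizan games. His proof, the only one we know of, has three stages \cite[\S\S3--5]{Johnson}. The first bounds the outcomes of sums by a family of inequalities involving ``gaps,'' and uses them to construct an upside and a downside for each game. The second develops generalized disjunctive operations, which are used to realize every pair. The third passes to partizan games through an auxiliary subgroup and a filtration.

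Here we pass to partizan games at the outset. We give each move a bonus of $t$ points, and apply the partizan operation $\{\cdot\mid\cdot\}$ with its origin moved to the largest, or the smallest, score still available. This translation is additive by the definition of a sum, and for large $t$ it determines the outcomes of \emph{every} game. The algebra is therefore inherited from normal play. We need no gap inequalities, no separate construction of upsides and downsides, no auxiliary subgroup, and no theory of generalized operations.

Several ingredients are Johnson's. Our translation is a variant of his maps $\psi^\pm$ composed with heating, and he too shifts by an integer when proving those maps additive. The test game of Lemma~\ref{parity}, the constructions in Lemmas~\ref{onto} and~\ref{pairs}, and the eight values and the retraction in \S\ref{sec:boolean} are also taken or adapted from \cite{Johnson}. What is new is the centered recursion, and the deduction of the whole theorem from it.

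In \S\ref{sec:defs} we recall the definitions, and in \S\ref{sec:partizan} we prove three small lemmas on partizan games. Section~\ref{sec:reduction} introduces the translation and finds its image. The structure theorem follows in \S\ref{sec:structure}. In \S\ref{sec:boolean} we use the same translation to count the Boolean-valued games.

We assume the elementary theory of short partizan games \cite{WinWays,ONAG,Siegel}: sums, comparison, dominated options, and the simplicity rule. Their group of values is $\Pg$. We write $x \lhd y$ or $y \rhd x$ for $x \not\ge y$. No result about scoring games is assumed.

\section{Definitions}\label{sec:defs}
The notions in this section are those of \cite{Johnson}.

\begin{definition}
Every integer is an \emph{even game}, with no options. Given finite nonempty sets of left and right options, $\{G^L \mid G^R\}$ is an \emph{odd game} if all the options are even, and an \emph{even game} if all are odd. We write $\pi(G) \in \Z/2\Z$ for the parity of $G$.
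\end{definition}

From now on, ``game'' without qualification means a game of this kind. We picture it as a finite tree, whose nodes are its \emph{subgames} and whose \emph{leaves} are integers. Sums and negatives are the usual ones for integers, and otherwise
\[ G+H = \{G^L+H,\ G+H^L \mid G^R+H,\ G+H^R\}, \qquad -G = \{-G^R \mid -G^L\}. \]
Addition is commutative and associative, and it adds parities. The \emph{outcomes} are given by $\lout(n)=\rout(n)=n$ for integers, and otherwise by
\[ \lout(G) = \max_{G^L} \rout(G^L), \qquad \rout(G) = \min_{G^R} \lout(G^R). \]
These are the optimal scores when Left, respectively Right, moves first. The score when Left moves \emph{last} is $\lfout(G)$, defined as $\rout(G)$ for even $G$ and $\lout(G)$ for odd $G$. The other outcome is $\rfout(G)$.

\begin{definition}
Write $G \gtrsim H$ if $\lout(G+X) \ge \lout(H+X)$ and $\rout(G+X) \ge \rout(H+X)$ for all games $X$. Write $G \gtrsim_+ H$ if $\pi(G)=\pi(H)$ and $\lfout(G+X) \ge \lfout(H+X)$ for all $X$. Define $\gtrsim_-$ in the same way from $\rfout$.
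\end{definition}

The associated equivalences are $\approx$ and $\approx_\pm$. The quotients of the set of games by them are partially ordered monoids $\mathbf{W}$ and $\mathbf{W}^\pm$. Let $\mathcal{I}$ be the set of games in which every even subgame $H$ satisfies $\lout(H) \ge \rout(H)$, and let $\mathbf{I}$ and $\mathbf{I}^\pm$ be its quotients.

\begin{lemma}\label{parity}
$G \gtrsim H$ if and only if $G \gtrsim_+ H$ and $G \gtrsim_- H$.
\end{lemma}
\begin{proof}
We need only show that $G \gtrsim H$ forces equal parities. Let $X = \{-N \mid N\}$. In a sum $K+X$, the player who does not move last always faces an even position. While $X$ is unplayed, that player therefore has a move in the other component, and so can leave $X$ to the opponent. Hence $\lfout(K+X) \to -\infty$ and $\rfout(K+X) \to +\infty$ as $N \to \infty$. If $\pi(G) \ne \pi(H)$, choose the first player so that Left moves last in $G+X$. Then Right moves last in $H+X$, and a large $N$ refutes $G \gtrsim H$.
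\end{proof}

\section{Partizan Games}\label{sec:partizan}
\subsection{Moving the origin}
For finite sets $A,B \subseteq \Pg$ and an integer $c$, called the \emph{center}, put
\[ \{A \mid B\}_c = c + \{A-c \mid B-c\}. \]
Operations on sets are applied elementwise. If $x = \{A \mid B\}_c$ and $x' = \{A' \mid B'\}_{c'}$, the definition of the partizan sum says that
\begin{equation}\label{sum}
x + x' = \{A+x',\ x+A' \mid B+x',\ x+B'\}_{c+c'}.
\end{equation}
Part (c) of the next lemma is the standard integer avoidance theorem.

\begin{lemma}\label{center}
Let $x = \{A \mid B\}_c$ and $n \in \Z$. Let $a$ and $b$ range over $A$ and $B$.
\begin{description}
\item[(a)] $a \lhd x \lhd b$ for all $a,b$.
\item[(b)] If $n \le c$, then $x \ge n$ if and only if every $b \rhd n$. If $n \ge c$, then $x \le n$ if and only if every $a \lhd n$.
\item[(c)] If $x$ is not an integer, then some $a \ge x-1$, some $b \le x+1$, and $x = \{A \mid B\}_d$ for every integer $d$. In particular, both equivalences in (b) then hold for all $n$.
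\end{description}
\end{lemma}
\begin{proof}
Subtracting $c$ throughout, assume $c=0$. Then (a) is standard. So is (b), since in canonical form an integer $n \le 0$ has no left option and an integer $n \ge 0$ has no right option.

For (c), let $m$ be the least integer with $x \le m$. Since $x \not\le m-1$, either some $a \ge m-1$, or $m-1$ has a right option that is $\le x$. That option could only be $m$, giving $x=m$. So some $a \ge m-1 \ge x-1$, and symmetrically some $b \le x+1$. By domination,
\[ x+1 = \{A+1,\ x \mid B+1\} = \{A+1 \mid B+1\}, \]
and likewise $x-1 = \{A-1 \mid B-1\}$. Thus the center can be moved one step in either direction, and we iterate.
\end{proof}

\subsection{Overheating}
For a partizan game $k \ge 0$, define $f_k$ on partizan game forms by
\[ f_k(x) = \{f_k(x^L)+k \mid f_k(x^R)-k\}. \]
This is a form of overheating, or Norton multiplication \cite{WinWays}. We include the proof of its familiar properties.

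\begin{lemma}\label{overheat}
The map $f_k$ induces an additive order embedding $\Pg \to \Pg$. If $x \rhd 0$, then $f_k(x) \rhd k$.
\end{lemma}
\begin{proof}
On forms, $f_k(x+y) = f_k(x)+f_k(y)$ and $f_k(-x) = -f_k(x)$, because by induction the two sides have equal options. We show together that $x \rhd 0$ implies $f_k(x) \rhd k$, and that $x \ge 0$ implies $f_k(x) \ge 0$. If $x \rhd 0$, some $x^L \ge 0$, so $f_k(x) \rhd f_k(x^L)+k \ge k$. If $x \ge 0$, every $x^R \rhd 0$, so every $f_k(x^R)-k \rhd 0$, and $f_k(x) \ge 0$. Thus $f_k$ preserves the conditions $\ge 0$ and $\rhd\, 0$, and by negation also $\le 0$ and $\lhd\, 0$. Apply this to differences.
\end{proof}

Let $f = f_{1*}$, which is the map written $\int_1^{1*}$ in \cite{Johnson}. It fixes the integers, since $f(1) = \{1{*} \mid\ \} = 1$. For $i \in \Z/2\Z$, put
\[ F_i(x) = f(x) + i \cdot {*}. \]

\begin{lemma}\label{step}
No $F_1(x)$ is an integer. If $x = \{A \mid B\}_c$, and either $i=0$ or $x$ is not an integer, then
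\[ F_i(x) = \{F_{1-i}(A)+1 \mid F_{1-i}(B)-1\}_c. \]
\end{lemma}
\begin{proof}
If $F_1(x) = n$, then $f(x-n) = *$. So $x-n \rhd 0$, and Lemma~\ref{overheat} gives $* \rhd 1*$, which is false.

For $i=0$, the formula is the definition of $f(x-c)$. Adding $*$ to it by (\ref{sum}), we get
\[ F_1(x) = \{f(A)+1,\ f(x) \mid f(B)-1,\ f(x)\}_c. \]
When $x$ is not an integer, both entries $f(x)$ are dominated, by Lemma~\ref{center}(c).
\end{proof}

\begin{definition}
Let $\Gamma$ be the set of pairs $(i,(x_t)_{t \ge 0})$, with $i \in \Z/2\Z$ and $x_t \in \Pg$, such that $x_{t+1} = F_i(x_t)$ for all large $t$. Sequences that eventually agree are identified. Addition is termwise, and $(i,(x_t)) \ge (j,(y_t))$ means that $i=j$ and $x_t \ge y_t$ for all large $t$.
\end{definition}

Since $F_i(x)+F_j(y) = F_{i+j}(x+y)$, this is a partially ordered abelian group. Its subgroup $\Gamma^0$, given by $i=0$, is the usual construction of the direct limit of
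\[ \Pg \xrightarrow{f} \Pg \xrightarrow{f} \Pg \xrightarrow{f} \cdots. \]

\section{Reduction to Partizan Games}\label{sec:reduction}
\subsection{The translation}
Let $c^+(G)$ be the largest leaf of a game $G$, and $c^-(G)$ the smallest.

\begin{definition}
For an integer $t \ge 0$, define $\psi_t^+(G), \psi_t^-(G) \in \Pg$ by
\[ \psi_t^\pm(G) = \{\psi_t^\pm(G^L)+t \mid \psi_t^\pm(G^R)-t\}_{c^\pm(G)}. \]
\end{definition}

Integers need no separate clause, as $\psi_t^\pm(n) = \{\ \mid\ \}_n = n$. We write $\psi_t$ in statements that hold for either choice of sign.

\begin{lemma}\label{additive}
For all games $G$ and $H$:
\begin{description}
\item[(a)] $\psi_t(G+H) = \psi_t(G)+\psi_t(H)$ and $\psi_t^\pm(-G) = -\psi_t^\mp(G)$.
\item[(b)] If $G$ is even, then $c^-(G) \le \psi_t(G) \le c^+(G)$.
\end{description}
\end{lemma}
\begin{proof}
We have $c^\pm(G+H) = c^\pm(G)+c^\pm(H)$ and $c^\pm(-G) = -c^\mp(G)$. So (a) follows by induction, using (\ref{sum}). In (b), each $G^R$ is odd and therefore has a left option $G^{RL}$. By Lemma~\ref{center}(a) and induction,
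\[ \psi_t(G^R)-t \rhd \psi_t(G^{RL}) \ge c^-(G). \]
Lemma~\ref{center}(b) now gives the lower bound. The upper bound is symmetric.
\end{proof}

Call $t$ \emph{admissible} for $G$ if, for every odd subgame $H$, neither $\psi_t^+(H)$ nor $\psi_t^-(H)$ is an integer.

\begin{lemma}\label{stable}
If $2t+1 \ge c^+(G)-c^-(G)$, then $t$ is admissible for $G$. Whenever $t$ is admissible for $G$, so is $t+1$, and
\[ \psi_{t+1}(G) = F_{\pi(G)}(\psi_t(G)). \]
\end{lemma}
\begin{proof}
For an odd subgame $H$, Lemmas~\ref{center}(a) and~\ref{additive}(b) give
\[ c^-(G)+t \lhd \psi_t(H) \lhd c^+(G)-t. \]
An integer can satisfy this only if $c^+(G)-c^-(G) \ge 2t+2$.

Now let $t$ be admissible, and put $i = \pi(G)$. By Lemma~\ref{step} and induction on $G$,
\[ F_i(\psi_t(G)) = \{F_{1-i}(\psi_t(G^L))+t+1 \mid F_{1-i}(\psi_t(G^R))-t-1\}_{c^\pm(G)} = \psi_{t+1}(G). \]
This holds for every subgame, and $F_1$ takes no integer values. So $t+1$ is admissible.
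\end{proof}

We therefore have two additive maps from games to $\Gamma$,
\[ \Psi^\pm(G) = \bigl(\pi(G),\ (\psi_t^\pm(G))_{t \ge 0}\bigr), \]
with $\Psi^\pm(-G) = -\Psi^\mp(G)$. The next lemma shows that $\Psi^+$ determines $\lfout$, and $\Psi^-$ determines $\rfout$.

\begin{lemma}\label{outcomes}
Let $t$ be admissible for $G$, and let $n \in \Z$. If $G$ is even, then
\[ \rout(G) \ge n \iff \psi_t^+(G) \ge n, \qquad \lout(G) \le n \iff \psi_t^-(G) \le n. \]
If $G$ is odd, then
\[ \lout(G) \ge n \iff \psi_t^+(G) \rhd n+t, \qquad \rout(G) \le n \iff \psi_t^-(G) \lhd n-t. \]
\end{lemma}
\begin{proof}
By symmetry we treat only $\psi_t^+$. We use induction, the case of an integer being clear.

Let $G$ be even. If $n > c^+(G)$, both sides are false, by Lemma~\ref{additive}(b). Otherwise Lemma~\ref{center}(b) says that $\psi_t^+(G) \ge n$ exactly when every $\psi_t^+(G^R) \rhd n+t$. By induction, this means that every $\lout(G^R) \ge n$, that is, $\rout(G) \ge n$.

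Let $G$ be odd. Then $\psi_t^+(G)$ is not an integer, so Lemma~\ref{center}(c) says that $\psi_t^+(G) \rhd n+t$ exactly when some $\psi_t^+(G^L) \ge n$. By induction, this means that some $\rout(G^L) \ge n$, that is, $\lout(G) \ge n$.
\end{proof}

Moving second in $G-G$, Left can copy Right's moves and score $0$. Hence $\rout(G-G) \ge 0$, so $\Psi^+(G-G) \ge 0$. In other words,
\begin{equation}\label{order}
\Psi^+(G) \ge \Psi^-(G).
\end{equation}

\begin{lemma}\label{diagonal}
A game lies in $\mathcal{I}$ if and only if $\Psi^+(H) = \Psi^-(H)$ for each of its subgames $H$. Consequently $\mathcal{I}$ is closed under addition and negation.
\end{lemma}
\begin{proof}
Take $t$ large. If the equalities hold, then for each even subgame $H$, Lemma~\ref{outcomes} gives $\rout(H) \le \psi_t^+(H) = \psi_t^-(H) \le \lout(H)$.

Conversely, let $H$ be a subgame of a game in $\mathcal{I}$. By induction, the expressions defining $\psi_t^+(H)$ and $\psi_t^-(H)$ differ only in their centers. By Lemma~\ref{center}(c) their values agree, unless both are integers. In that case $H$ is even, and Lemma~\ref{outcomes} gives
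\[ \psi_t^+(H) \le \rout(H) \le \lout(H) \le \psi_t^-(H). \]
Equality follows from (\ref{order}). The last assertion holds because the subgames of a sum are sums of subgames, and similarly for negatives.
\end{proof}

For $G \in \mathcal{I}$, we write $\Psi(G)$ for the common value of $\Psi^\pm(G)$.

\subsection{The possible values}
\begin{lemma}\label{onto}
The map $\Psi : \mathcal{I} \to \Gamma$ is surjective.
\end{lemma}
\begin{proof}
Given $\gamma = (i,(x_s))$, fix $t \ge 1$ such that $x_{s+1} = F_i(x_s)$ for all $s \ge t-1$. For each partizan form $y$, define a game $\phi_j(y)$ of parity $j$ as follows. If $y$ equals an integer $n$, put $\phi_0(y) = n$ and $\phi_1(y) = \{n-t \mid n+t\}$. Otherwise $y$ has options on both sides, by Lemma~\ref{center}(c), and we put
\[ \phi_j(y) = \{\phi_{1-j}(y^L)+1-t \mid \phi_{1-j}(y^R)-1+t\}. \]
We claim that $\psi_t^\pm(\phi_j(y)) = F_j(y)$. In the integer case this holds because $\{n \mid n\}_c = n+*$ for every $c$. In the other case, induction gives
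\[ \psi_t^\pm(\phi_j(y)) = \{F_{1-j}(y^L)+1 \mid F_{1-j}(y^R)-1\}_c \]
for some $c$. This equals $F_j(y)$ by Lemma~\ref{step}, since $y = \{y^L \mid y^R\}_c$ by Lemma~\ref{center}(c).

Let $G = \phi_i(x_{t-1})$, using any form of $x_{t-1}$. Each subgame of $G$ is an integer translate of some $\phi_j(y)$. As $F_1$ takes no integer values, $t$ is admissible for $G$. The maps $\psi_t^+$ and $\psi_t^-$ agree on all subgames, and send $G$ to $x_t$. By Lemmas~\ref{stable} and~\ref{diagonal}, $G \in \mathcal{I}$ and $\Psi(G) = \gamma$.
\end{proof}

If $r : \Z \to \Z$ is nondecreasing, let $rG$ be the result of applying $r$ to every leaf of $G$. Since $r$ commutes with maxima and minima, $\lout(rG) = r(\lout(G))$ and $\rout(rG) = r(\rout(G))$. In particular, $G \in \mathcal{I}$ implies $rG \in \mathcal{I}$.

\begin{lemma}\label{pairs}
If $X,Y \in \mathcal{I}$ and $\Psi(X) \ge \Psi(Y)$, then some game $K$ has $\Psi^+(K) = \Psi(X)$ and $\Psi^-(K) = \Psi(Y)$.
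\end{lemma}
\begin{proof}
The game $D = X-Y \in \mathcal{I}$ is even, and $\rout(D) \ge 0$ by Lemma~\ref{outcomes}. Let $r(n) = \min(n,0)$. Then $rD \in \mathcal{I}$ has $\rout(rD) = 0$ and $\lout(rD) \le 0$, so $\Psi(rD) = 0$ by the same lemma. Put
\[ U = D+Y, \qquad V = rD+Y. \]
These games lie in $\mathcal{I}$, with $\Psi(U) = \Psi(X)$ and $\Psi(V) = \Psi(Y)$. They are two labelings of one tree, and at each leaf the label $p$ in $U$ is at least the label $q$ in $V$.

Form $K$ by replacing each such leaf with the even game $Q = \{\{q \mid q\} \mid \{p \mid p\}\}$. We have $\rout(Q) = c^+(Q) = p$, so $\psi_t^+(Q) = p$ for large $t$, by Lemmas~\ref{additive}(b) and~\ref{outcomes}. Thus $Q$ and $p$ have the same $c^+$ and the same $\psi_t^+$. Working up the tree, we get $\psi_t^+(K) = \psi_t^+(U)$. Symmetrically, $\psi_t^-(K) = \psi_t^-(V)$.
\end{proof}

\section{Games modulo Equivalence}\label{sec:structure}
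\begin{theorem}[Johnson]\label{structure}
~
\begin{description}
\item[(a)] The relations $\gtrsim$, $\gtrsim_+$ and $\gtrsim_-$ agree on $\mathcal{I}$. The quotient $\mathbf{I} = \mathbf{I}^\pm$ is a partially ordered abelian group, and the inclusions $\mathbf{I} \to \mathbf{W}^\pm$ are isomorphisms. Thus each game $G$ has an upside $G^+$ and a downside $G^-$ in $\mathcal{I}$, unique up to equivalence, with $G^\pm \approx_\pm G$.
\item[(b)] The map $G \mapsto (G^+,G^-)$ induces an isomorphism of partially ordered monoids
\[ \mathbf{W} \cong \{(x,y) \in \mathbf{I} \times \mathbf{I} : x \ge y\}, \]
where sum and order are componentwise. Negation becomes $(x,y) \mapsto (-y,-x)$, and $\mathbf{I}$ becomes the diagonal.
\item[(c)] As partially ordered groups,
\[ \mathbf{I} \cong \varinjlim \Bigl( \Pg \xrightarrow{f} \Pg \xrightarrow{f} \cdots \Bigr) \times \Z/2\Z. \]
The second coordinate is parity, and its two values are incomparable.
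\end{description}
\end{theorem}
\begin{proof}
We first show that for all games $G$ and $H$,
\begin{equation}\label{key}
G \gtrsim_\pm H \iff \Psi^\pm(G) \ge \Psi^\pm(H).
\end{equation}
By symmetry take the upper sign. Both sides require $\pi(G) = \pi(H)$. If $\Psi^+(G) \ge \Psi^+(H)$, then $\Psi^+(G+X) \ge \Psi^+(H+X)$ for every $X$, and Lemma~\ref{outcomes} gives $\lfout(G+X) \ge \lfout(H+X)$. Conversely, suppose $G \gtrsim_+ H$. By Lemma~\ref{onto}, choose $X$ with $\Psi^+(X) = -\Psi^+(H)$. Then $G+X$ and $H+X$ are even, and $\rout(G+X) \ge \rout(H+X) \ge 0$. Hence $\Psi^+(G)-\Psi^+(H) = \Psi^+(G+X) \ge 0$.

By (\ref{key}) and Lemma~\ref{onto}, the maps $\Psi^\pm$ induce isomorphisms $\mathbf{W}^\pm \cong \Gamma$. On $\mathcal{I}$ they coincide and are still surjective. With Lemma~\ref{parity}, this proves (a), and shows that $\Psi : \mathbf{I} \to \Gamma$ is an isomorphism with $\Psi(G^\pm) = \Psi^\pm(G)$.

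By (\ref{key}) and Lemma~\ref{parity}, the pair $(\Psi^+,\Psi^-)$ is an additive order embedding of $\mathbf{W}$ in $\Gamma \times \Gamma$. Its image consists exactly of the pairs $x \ge y$, by (\ref{order}) and Lemmas~\ref{onto} and~\ref{pairs}. Since $\Psi^\pm(-G) = -\Psi^\mp(G)$, and $\mathcal{I}$ maps onto the diagonal, this proves (b).

Finally, the odd game $\{0 \mid 0\} \in \mathcal{I}$ is its own negative. So $(\gamma,i) \mapsto \gamma + i\,\Psi(\{0 \mid 0\})$ is an isomorphism $\Gamma^0 \times \Z/2\Z \to \Gamma$, proving (c).
\end{proof}

\begin{corollary}
The monoid $\mathbf{W}$ is cancellative and is not a group. A game $G$ is invertible if and only if it is equivalent to a game in $\mathcal{I}$, and then $G-G \approx 0$.
\end{corollary}
\begin{proof}
The monoid embeds in the group $\mathbf{I} \times \mathbf{I}$. Both $(x,y)$ and $(-x,-y)$ lie in the image exactly when $x=y$, and then $(-x,-y) = (-y,-x)$. The pair $(1,0)$ lies in the image but is off the diagonal.
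\end{proof}

\section{Boolean-valued Games}\label{sec:boolean}
A game is \emph{Boolean} if all its leaves are $0$ or $1$. By Lemma~\ref{stable}, $t=0$ is admissible for such games. Let $h = f_{1/2}$, so that $h(1) = 1$ and $h(\half) = \half+*$. Let
\[ T = \{0,\ \tfrac14,\ \tfrac38,\ \half,\ \half{*},\ \tfrac58,\ \tfrac34,\ 1\}. \]
We use two standard facts about $x = \{A \mid B\}$ and a dyadic number $z$ \cite[Chapter II]{Siegel}. The simplicity rule says that if $z$ \emph{fits}, meaning $a \lhd z \lhd b$ for all $a \in A$ and $b \in B$, then $x$ equals a subposition of the canonical form of $z$ (possibly $z$ itself) that also fits. Number translation says that if $x$ is not a number, then $x+z = \{A+z \mid B+z\}$.

\begin{lemma}\label{eight}
For each Boolean game $G$ there are unique $u^\pm(G) \in T$ with
\[ \psi_0^\pm(G) = h(u^\pm(G)) + \pi(G) \cdot {*}. \]
Every element of $T$ occurs, in both parities, for a Boolean game in $\mathcal{I}$.
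\end{lemma}
\begin{proof}
Uniqueness holds because $h$ is injective. For existence we use induction on depth, leaves being clear. Fix a sign, and let $A,B \subseteq T$ be the $u$-values of the left and right options. The symmetry $G \mapsto 1-G$ exchanges the players and the signs, and acts on $T$ by $u \mapsto 1-u$. So it suffices to treat two cases:
\[ \text{(i) } 1 \notin A \text{ and } 0 \notin B; \qquad\qquad \text{(ii) } 1 \in A. \]

Let $G$ be even. Since $h(a)+* = h(a-\half)+\half$ and $h(b)+* = h(b+\half)-\half$, we have
\[ \psi_0^\pm(G) = h(u), \qquad \text{where } u = \{A-\half \mid B+\half\}_{c^\pm(G)}. \]
If $u$ is an integer, it is $0$ or $1$ by Lemma~\ref{additive}(b). Otherwise we may drop the center. In case (i), $\half$ fits, so $u = \half$. In case (ii), $u = \{\half \mid B+\half\}$. This is $\half{*}$ if $0 \in B$. If $0 \notin B$, then $\frac58$ fits, and all subpositions of $\frac58$ lie in $T$.

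Let $G$ be odd. Then $\psi_0^\pm(G)$ is not an integer, so it equals $\{h(A) \mid h(B)\}$. In case (i), Lemma~\ref{overheat} applied to $1-a$ and $b$ gives $h(a) \lhd \half \lhd h(b)$. Hence $\psi_0^\pm(G) = \half = h(\half)+*$. In case (ii), $\psi_0^\pm(G) = \{1 \mid h(B)\}$, which is not a number because every $h(b) \le 1$. Number translation gives
\[ \psi_0^\pm(G) = \half + h(\{0 \mid B\}) = h(u)+*, \qquad \text{where } u = \half + \{0 \mid B\}. \]
If $0 \in B$, then $u = \half{*}$. Otherwise $\frac18$ fits in $\{0 \mid B\}$ and $1$ does not, so $\{0 \mid B\}$ is $\half$, $\frac14$ or $\frac18$. Again $u \in T$.

It remains to realize the values. The Boolean games in $\mathcal{I}$ are closed under $G \mapsto 1-G$. They are also closed under adding $\{0 \mid 0\}$, which changes the parity and preserves $u$. The games $0$, $1$ and $\{0 \mid 1\}$ give $u = 0$, $1$ and $\half$. If an even game $E \in \mathcal{I}$ gives $b$, then $\{1 \mid E\} \in \mathcal{I}$ gives $\half + \{0 \mid b\}$. From $b=0$ we get $\half{*}$. From $b = \half$ we get $\frac34$, and hence $\frac14$. From $b = \frac14$ we get $\frac58$, and hence $\frac38$.
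\end{proof}

\begin{theorem}[Johnson]
The map $G \mapsto (u^+(G),u^-(G),\pi(G))$ identifies the poset of Boolean games modulo equivalence with $\{(x,y) \in T \times T : x \ge y\} \times \Z/2\Z$. There are exactly seventy classes.
\end{theorem}
\begin{proof}
Recall that $0$ is admissible and that $h$, $F_0$ and $F_1$ are order embeddings. So within one parity, the values $\Psi^\pm$ of Boolean games compare just as the corresponding $u$-values do. By (\ref{order}), (\ref{key}) and Lemma~\ref{parity}, the map is an order embedding into the stated set.

For surjectivity, take Boolean $X,Y \in \mathcal{I}$ of the desired parity with $u$-values $x \ge y$. Form $U$ and $V$ as in Lemma~\ref{pairs}, and let $\rho(n) = \max(0,\min(1,n))$. For $G,H \in \mathcal{I}$ of equal parity, $\Psi(G) \ge \Psi(H)$ is equivalent to $\rout(G-H) \ge 0$. This says that Left, moving second, can force the leaf reached in $G$ to be at least the leaf reached in $H$. The same strategy then works in $\rho G - \rho H$. Hence $\Psi(\rho U) = \Psi(\rho X) = \Psi(X)$, and similarly $\Psi(\rho V) = \Psi(Y)$. The leaf replacement of Lemma~\ref{pairs}, applied to $\rho U$ and $\rho V$, gives a Boolean game with $u$-values $(x,y)$.

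The only incomparable elements of $T$ are $\half$ and $\half{*}$. So there are $\binom92 - 1 = 35$ pairs in each parity.
\end{proof}

\section{Conclusion}
The additivity of $\psi_t^\pm$ makes no use of parity. The role of parity is to ensure that the bonuses cancel over any complete alternating play of an even game, so that $t$ can be increased without changing its outcomes. Increasing $t$ makes the values of odd positions nonintegral, and hence independent of the center. The center can still matter at even positions, and its two extreme choices produce the upside and the downside.

\end{document}
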